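# The Deterministic Approximation Tradeoff for Dynamic Time Warping

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how well a deterministic algorithm can approximate dynamic time warping (DTW) on strings of length $N$ in $O(N^{2-\delta})$ time. Under the uniform metric, the best factor was known to lie between about $N^{\delta/6}$, assuming the Gap Block Disjointness (GBD) hypothesis, and about $N^{\delta}$. We improve both ends. Under the same hypothesis, and again on three symbols, we exclude the factor $N^{\kappa\delta}$ for every $\kappa<2/5$. Unconditionally, we give an $N^{\delta/2}$-approximation. The ratio between the two exponents drops from $6$ to $5/4$. We also show that the exponent $1/2$ is optimal unless certain constant-round Arthur–Merlin games can be decided deterministically in polynomially less time than exhaustive search.

The lower bound under GBD gives every pair of blocks a sequence of increasingly expensive ways to align. Unused ways cost nothing, and an extractor makes the expensive ones rarely necessary. The algorithm replaces the number of mismatches by the number of grid tiles that contain one.

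## 1 Introduction

Consider the grid whose rows are the positions of a nonempty string $X$ and whose columns are the positions of a nonempty string $Y$. A *warping path* joins its first and last corners by steps $(1,0)$, $(0,1)$ and $(1,1)$. A cell $(i,j)$ is an *equality cell* if $X[i]=Y[j]$, and a *mismatch* otherwise. Under the uniform metric, $\operatorname{DTW}(X,Y)$ is the least number of mismatches on a warping path.

Dynamic programming finds this value in $O(N^2)$ time for strings of length $N$. Kuszmaul [Kus19] showed that an $O(N^{\delta})$-approximation takes only $\widetilde O(N^{2-\delta})$ deterministic time. Wang [Wan26] recently proved that a polynomial factor is necessary under the GBD hypothesis of Abboud and Backurs [AB17]: on three symbols, no deterministic $O(N^{2-\delta})$-time algorithm achieves the factor $N^{\kappa\delta}$ with $\kappa<1/6$. Which value of $\kappa$ between $1/6$ and $1$ is the right one?

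### 1.1 Our results

**A stronger lower bound.** Our first result keeps the hypothesis and the alphabet $\Sigma=\{\mathtt a,\mathtt b,\mathtt c\}$ of [Wan26].

**Theorem 1.1.** *Fix $\kappa\in(0,2/5)$ and $\delta\in(0,1)$. Under the GBD hypothesis (Hypothesis 2.1), DTW on two strings of length $N$ over $\Sigma$ has no deterministic $N^{\kappa\delta}$-approximation in $O(N^{2-\delta})$ time.*

The proof needs only a weaker assumption, in which any small Boolean formula may replace the GBD predicate (Theorem 4.1).

**A faster algorithm.**

**Theorem 1.2.** *Given two strings of length at most $N$ over a polynomially bounded integer alphabet and an integer $q\in[1,N]$, one can deterministically $2q$-approximate their DTW distance under the uniform metric in $O(N+N^2/q^2)$ time.*

This gives an $N^{\delta/2}$-approximation in $O(N^{2-\delta})$ time, and in particular a $\sqrt N$-approximation in linear time.

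**A matching lower bound from games.**

**Theorem 1.3.** *Fix $\kappa\in(0,1/2)$ and $\delta\in(0,1)$. Under the Gap Game hypothesis (Hypothesis 2.2), DTW on two strings of length $N$ over $\Sigma$ has no deterministic $N^{\kappa\delta}$-approximation in $O(N^{2-\delta})$ time.*

| | Previous | This paper |
|---|---|---|
| Excluded under GBD | $\kappa<1/6$ [Wan26] | $\kappa<2/5$ |
| Excluded under Gap Game | – | $\kappa<1/2$ |
| Achieved | $\kappa=1$, up to logarithms [Kus19] | $\kappa=1/2$ |

The Gap Game hypothesis is new, and we do not know that it follows from GBD. Our evidence for it is a lower bound in the query model (Remark 6.2). Under GBD alone, the range $2/5\le\kappa<1/2$ remains open. Both source problems are easy with randomness, so our lower bounds say nothing about randomized algorithms.

Changing to another fixed metric on three points alters every distance by at most a constant factor. The lower bounds therefore hold for all such metrics.

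### 1.2 Related work

The closest work is [Wan26]. From it we take the use of long runs to force equality cells, and the idea of separating alternating words over $\{\mathtt a,\mathtt b\}$ by long runs of $\mathtt c$. That paper also treats run-length encoded inputs, which we do not consider. Boneh, Golan and Kociumaka [BGK26] proved hardness of exact DTW in the low-distance regime. They store data in run lengths and pass gadgets at no cost by aligning them with collapsed copies, and we do the same.

Averaging over shifts of two lists comes from Abboud and Backurs [AB17]. Abboud and Rubinstein [AR18] and Chen et al. [CGLRR19] strengthened their barriers for deterministic approximation of the longest common subsequence, the latter using interactive proofs. Mao and Rubinstein [MR26] showed that randomization bypasses some of these barriers.

Encoding formulas as string comparisons is a standard technique; see Abboud and Bringmann [ABr18]. Lohrey [Loh26] encodes formulas as subsequence tests, as our Lemma 4.2 does in a different setting. Error reduction by dispersers goes back to Sipser [Sip88]; see also Goldreich and Wigderson [GW14].

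Our algorithm skips along diagonals with longest common extension queries, following Landau and Vishkin [LV88]. Chan and Rahmati [CR18] obtained a similar quadratic saving for the discrete Fréchet distance.

Refutations of ETH and SETH were announced in October 2026; see the account in [Chu26]. We use neither hypothesis, and we know of no refutation of GBD.

## 2 Technical overview

In this section $q$ denotes the desired gap, and we ignore factors with arbitrarily small polynomial exponents.

### 2.1 Hardness under GBD

An instance of Gap Block Disjointness has two lists of $p$ Boolean matrices. A pair of matrices is good if, for some row index, the two rows have disjoint supports. The task is to decide whether no cross-list pair is good or at least a $1-(\log p)^{-10}$ fraction is good.

**Hypothesis 2.1** (GBD [AB17], as formulated in [Wan26]). For all $\varepsilon,\alpha>0$ there is $c_0>0$ such that no deterministic algorithm solves this problem in $O(p^{2-\varepsilon})$ time on matrices with $\lceil p^\alpha\rceil$ rows and $\lceil c_0\log p\rceil$ columns.

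Wang reduces the fraction of bad comparisons to $1/q$ by taking an OR of $q$ comparisons. Every use of this OR costs about $q$. His strings have length about $pq^3$, which gives hardness $N^2/q^6$.

We give each pair of blocks several *options*, indexed by $j=0,\ldots,L$. Option $j$ holds about $g^j$ comparisons on runs of length $q/g^j$. Thus every option has length about $q$, and costs about $q$ if all its comparisons are false. A successful option $j$ costs about $g^j$, while the unused options cost exactly zero. We choose the comparisons with an extractor so that option $j$ fails for only about a $g^{-j}$ fraction of the relevant block pairs. Using the first successful option then has small average cost.

The last option has size $\rho=\sqrt q$, so skipping a block costs about $\rho$. An alignment of cost about $p$ can therefore choose among $p/\rho$ shifts. One DTW instance of length $N\approx pq$ handles $p^2/\rho$ source pairs. This gives hardness $N^2/q^{5/2}$.

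### 2.2 The algorithm

Cut the grid into $q\times q$ tiles. Counting the tiles in which a path has a mismatch loses a factor of at most $2q$. The new objective lets us collapse runs within each tile, after which mismatch-free movement inside a tile is diagonal. A cheap path stays within $O(N/q)$ diagonals, and only $O(N^2/q^2)$ cells of this band lie on tile boundaries. We spend constant time on each.

### 2.3 Hardness from games

A *$d$-round Gap Game* is given by a formula $F$ and two lists of assignments $(u_\xi)$ and $(v_\zeta)$, both indexed by $\mathbb Z_k^d$. Put $p=k^d$. In round $i$, Merlin picks $\sigma_i\in\mathbb Z_k$, and then Arthur draws a uniform $\xi_i\in\mathbb Z_k$ in public. Merlin wins if $F(u_\xi,v_{\xi+\sigma})=1$. The task is to decide whether his optimal winning probability, the *value*, is $1$ or at most $1/2$. The game tree has $p^2$ leaves.

**Hypothesis 2.2** (Gap Game). For all $\varepsilon,\alpha>0$ there are infinitely many $d$ such that no deterministic algorithm decides $d$-round Gap Games in $O(p^{2-\varepsilon})$ time when $F$ has at most $p^\alpha$ leaves.

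We encode one round as a choice of shift, with guards that make changing the shift expensive. Since Merlin always wins in the positive case, no amplification is needed. The length is $N\approx pq$, and the hardness is $N^2/q^2$.

## 3 Preliminaries

We work on a word RAM with logarithmic word size and write $[n]=\{1,\ldots,n\}$ for index sets. A $C$-approximation of $\Delta$ is a number in $[\Delta,C\Delta]$. Formulas have binary AND and OR gates and literals at the leaves. The *collapse* of a string keeps one symbol from each run. Strings with equal collapses have distance zero.

Suppose that one position of a string is duplicated. A path for the old strings *lifts* to the new ones by repeating any chosen cell in that row or column. A path for the new strings *projects* back without gaining mismatches. In particular, if both strings end in $\mathtt c$, appending copies of $\mathtt c$ does not change their distance.

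### 3.1 Tokens

A *token* has a *rank* $r$, a *weight* $w$, and one of the forms

$$
[r]=(\mathtt a^w\mathtt b^w)^r\mathtt c^w\quad(r\ge2),\qquad
\langle r\rangle=(\mathtt{ab})^r\mathtt c^w\quad(r\ge1),\qquad
\mathtt{abcab}\,\mathtt c^w .
$$

The first form is *heavy* and the other two are *light*. The third is the *split token*, and its rank is $2$. The final $\mathtt c^w$ is the *separator*, and the rest is the *body*. Weights will be specified in the text, and $[r]^t$ means $t$ consecutive tokens.

A *word* is a sequence of tokens. We write $\|U\|$ for the number of runs of a word $U$ and put

$$
\operatorname{dist}(U,V)=\operatorname{DTW}(\mathtt cU,\mathtt cV).
$$

The *light copy* $\overline U$ replaces every split token by $\langle1\rangle\langle1\rangle$ and every other token of rank $r$ by $\langle r\rangle$. It has the same collapse as $U$. Once its weight is chosen, it depends only on that collapse.

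A *matching* of $U$ and $V$ is an order-preserving pairing of some tokens of $U$ with tokens of $V$, in which every matched heavy token has a partner of at least its own rank. Thus two matched heavy tokens have equal rank. The *deficiency* $\mu(U,V)$ is the least possible number of unmatched heavy tokens in the two words together.

### 3.2 Basic facts

**Lemma 3.1.**

1. *$\operatorname{dist}(U_1U_2,V_1V_2)\le\operatorname{dist}(U_1,V_1)+\operatorname{dist}(U_2,V_2)$.*
2. *Suppose that the heavy tokens left unmatched by some matching have ranks $r_i$ and weights $w_i$. Then $\operatorname{dist}(U,V)\le\|U\|+\|V\|+\sum_i2r_iw_i$.*

*Proof.* For (1), the first path ends and the second begins in a $\mathtt c/\mathtt c$ cell. Identify these two cells.

For (2), discard pairs of two light tokens, and use (1) to treat each remaining pair and each unmatched token separately. An unmatched token is traversed while holding a $\mathtt c$ on the other side, at a cost of at most its body length. This length is $2rw$ for a heavy token and at most the number of runs for a light one. Two matched heavy tokens cost zero. A token $[r]$ matched to $\langle r'\rangle$ costs at most $2(r'-r)$: align the first $2r$ runs, then hold the separator. A token $[2]$ matched to a split token costs at most one. ∎

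Fix a warping path for $\mathtt cU,\mathtt cV$ and a heavy token $\tau$ of $U$. Let $\pi_\tau$ be the part of the path in the rows of $\tau$. Let $h(\tau)$ be the least weight among $\tau$ and the tokens of $V$ whose columns $\pi_\tau$ meets. Call $\tau$ *secure* if $\pi_\tau$ has fewer than $h(\tau)$ mismatches, and *insecure* otherwise.

**Lemma 3.2.** *The body of a secure token $\tau$ has equality cells on the path, and they all lie in the body of one token of $V$, called its host. The host has at least the rank of $\tau$. Hosts of distinct secure tokens are distinct and occur in the same order. The same holds with $U$ and $V$ exchanged.*

*Proof.* Every run of $\tau$ has at least $h(\tau)$ positions, so it has an equality cell. Suppose the body of $\tau$ had equality cells in two bodies of $V$. The path would cross a whole separator in rows containing no $\mathtt c$, which gives at least $h(\tau)$ mismatches. So the host exists.

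Choose an equality cell for each of the $2r$ alternating runs in the body of $\tau$. These cells lie in distinct runs of the host, in order. Hence the host has rank at least $r$.

The separator of $\tau$ has an equality cell later on the path, and its column lies beyond the body of the host. This is clear unless the host is split. In that case $r=2$, so the last $\mathtt b$-run of $\tau$ already uses the last position of the host's body. Every later secure token therefore has a later host. ∎

**Corollary 3.3.** *If all tokens have weight $H$, then $\operatorname{dist}(U,V)\ge H\mu(U,V)/4$.*

*Proof.* Take an optimal path. Each word has at most $\operatorname{dist}(U,V)/H$ insecure tokens. Pair every secure token with its host, unless that host is an insecure heavy token. If a secure token has a secure host, an equality cell joins their bodies, so each is the host of the other. Hence the pairs are disjoint. They preserve order because each is witnessed by a cell of the path. An unmatched heavy token is either insecure or hosted by an insecure token, and a token hosts at most one other. ∎

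## 4 Hardness under GBD

In *Gap Formula Pair*, we are given a formula $F(u,v)$, a left list of $p$ assignments to $u$, and a right list of $p$ assignments to $v$. We must decide whether no pair satisfies $F$ or at least half of the pairs do.

**Theorem 4.1.** *Fix $\kappa\in(0,2/5)$ and $\delta\in(0,1)$. Suppose DTW over $\Sigma$ has a deterministic $N^{\kappa\delta}$-approximation in $O(N^{2-\delta})$ time. Then there are $\alpha,\varepsilon>0$ such that Gap Formula Pair with at most $p^\alpha$ leaves is solvable deterministically in $O(p^{2-\varepsilon})$ time.*

We build formula gadgets, assemble them into blocks with several options, and concatenate the blocks. We then choose the data that each block receives. Throughout this section, right words contain only light tokens and left words contain no split tokens.

### 4.1 Formula and list gadgets

**Lemma 4.2.** *Let $F(u,v)$ have $s$ leaves, and fix a weight. There are words $x(u)$ and $y(v)$ of this weight, computable in time linear in their lengths, such that:*

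1. *$\mu(x(u),y(v))=0$ if and only if $F(u,v)=1$;*
2. *both collapses depend only on $F$;*
3. *$x(u)$ has $2s-1$ tokens, $y(v)$ has $O(s^2)$ tokens, all of them light, and every rank is at most $s+1$.*

*Proof.* For a literal of $u$, let $y$ be empty. Let $x=\langle2\rangle$ if the literal is true and $x=[2]$ if it is false. For a literal of $v$, let $x=[2]$. Let $y$ be a split token if the literal is true and $\langle1\rangle\langle1\rangle$ if it is false.

Consider a gate with $s$ leaves below it and child encodings $(x_1,y_1),(x_2,y_2)$. These have ranks at most $s$. Put $x=x_1[s+1]x_2$ and

$$
y=\begin{cases}
y_1\langle s+1\rangle y_2&\text{for AND},\\
y_1\langle s+1\rangle\langle s\rangle^{2s}\langle s+1\rangle y_2&\text{for OR}.
\end{cases}
$$

A matching of deficiency zero must pair $[s+1]$ with a token $\langle s+1\rangle$. For AND, this confines each $x_i$ to $y_i$. For OR, choosing the $i$-th such token confines $x_i$ to $y_i$, while the other child always fits into $\langle s\rangle^{2s}$. This proves (1). Properties (2) and (3) follow by induction. ∎

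Let $\ell$ be a multiple of four. Given left encodings $x_1,\ldots,x_\ell$ and right encodings $y_1,\ldots,y_{3\ell/2}$ for one formula with $s$ leaves, define the *list gadget of size $\ell$* by

$$
P=[s+2]\,x_1\,[s+2]\cdots x_\ell\,[s+2],\qquad
Q=\langle s+2\rangle\,y_1\,\langle s+2\rangle\cdots y_{3\ell/2}\,\langle s+2\rangle .
$$

**Lemma 4.3.**

1. *If every pair $(x_i,y_{i'})$ is false, then $\mu(P,Q)\ge\ell/8$.*
2. *Let $G$ contain all but at most $\ell/4$ of the right indices. If there are $f$ false pairs $(x_i,y_{i'})$ with $i'\in G$, then $\mu(P,Q)\le 8sf/\ell$.*

*Proof.* For (1), fix a matching. Call $i$ intact if all heavy tokens of the factor $[s+2]\,x_i\,[s+2]$ are matched. The partners of its two outer tokens are of the form $\langle s+2\rangle$. They enclose at least two right encodings, since all pairs are false. Different intact indices enclose different encodings, so at most $3\ell/4$ indices are intact. One unmatched token affects at most two indices.

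For (2), let $\sigma\in[\ell/4]$ and assign $x_i$ to the $(i+\sigma)$-th index of $G$. No pair occurs for two values of $\sigma$, so some $\sigma$ uses at most $4f/\ell$ false pairs. Match the token preceding each $x_i$ to the token preceding its assigned encoding, and match the two final tokens. A true pair leaves no heavy token unmatched, and a false pair leaves fewer than $2s$. ∎

### 4.2 Blocks with several options

Fix a constant $L\ge1$, an integer $g\ge2$, and a formula with $s$ leaves. Put

$$
\rho=g^L,\qquad B=\rho^2,\qquad H_j=B/g^j\quad(0\le j\le L+1),\qquad \ell_j=48g^{j+1}.
$$

For $0\le j\le L$, *option $j$* is a list gadget $(P_j,Q_j)$ of size $\ell_j$ and weight $H_j$.

Set $X_0=P_0$ and $Y_0=Q_0$. For $j\ge1$, put $t=g^{j+1}$ and $r=s+3j$, and define

$$
\begin{aligned}
X_j&=[r]^{3t}\,[r+1]^{3t}\;X_{j-1}\;[r+2]^{3t}\;P_j\;\overline{X_{j-1}}\;\langle r+2\rangle^{3t}\;\overline{Q_j},\\
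Y_j&=\langle r\rangle^{3t}\langle r+1\rangle^{3t}\;Y_{j-1}\;\langle r+2\rangle^{3t}\;\overline{P_j}\;\overline{X_{j-1}}\;\langle r+2\rangle^{3t}\;Q_j .
\end{aligned}
$$

All new tokens, including those of the light copies, have weight $H_j$. We call each displayed power of a token a *group*. Every token outside these groups has rank below $r$.

By induction, all collapses are independent of the encoded assignments. Hence the *left block* $X_L$ depends only on left data, and the *right block* $Y_L$ only on right data.

Level $j$ adds $O_L(s^3g^{j+1})$ runs, each of length at most $H_j$. We can therefore fix $K=O_L(s^3)$, with $K\ge2(s+3L+3)$, such that $\|X_j\|+\|Y_j\|\le Kg^{j+1}$ for every $j$ and each block has length at most $KgB$.

**Lemma 4.4.** *For every $j\le L$,*

$$
\operatorname{dist}(X_L,Y_L)\le Kg^{j+1}+KH_j\,\mu(P_j,Q_j).
$$

*Proof.* The parts of $X_i$ and $Y_i$ before $X_{i-1}$ and $Y_{i-1}$ have equal collapses, and so do the parts after them. Lemma 3.1(1) gives $\operatorname{dist}(X_i,Y_i)\le\operatorname{dist}(X_{i-1},Y_{i-1})$. It thus suffices to bound $\operatorname{dist}(X_j,Y_j)$.

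Match $P_j$ and $Q_j$ optimally. If $j\ge1$, also match the first two groups on each side, match $X_{j-1}$ to its light copy in $Y_j$, and match $[r+2]^{3t}$ to the second group $\langle r+2\rangle^{3t}$ of $Y_j$. All unmatched heavy tokens lie in $P_j$. Apply Lemma 3.1(2). ∎

For soundness, we must prevent tokens of large weight from being absorbed in regions of small weight. The next lemma does so one level at a time.

**Lemma 4.5.** *Suppose $\mu(P_i,Q_i)\ge6g^{i+1}$ for all $i\le j$. Consider a warping path for two words, the first containing $X_j$ and the second containing $WY_jW'$. Suppose that each of $W,W'$ consists of at most $g^{j+1}$ tokens, all of weight at least $H_{j+1}$. If all path cells in the rows of $X_j$ lie in the columns of $WY_jW'$, then at least $B$ of them are mismatches.*

*Proof.* We induct on $j$. Put $t=g^{j+1}$ and suppose that there are fewer than $B$ mismatches. All weights involved are at least $H_{j+1}=B/t$, so fewer than $t$ heavy tokens of $X_j$ are insecure. Each of $W,W'$ hosts at most $t$ tokens. If $j=0$, the hosts in $Q_0$ show that $\mu(P_0,Q_0)<3t$, a contradiction.

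Let $j\ge1$. Some secure token of $[r]^{3t}$ has its host outside $W$. Since $P_j$ has at least $6t$ heavy tokens, one of its secure tokens has its host outside $W'$. Hosts are ordered, so both of these hosts lie in $Y_j$. In the rows between the two tokens, the path therefore stays in the columns of $Y_j$, where all weights are at least $H_j$. It follows that fewer than $B/H_j=g^j$ tokens of the groups $[r+1]^{3t}$ and $[r+2]^{3t}$ are insecure.

The secure tokens of $[r+2]^{3t}$ are hosted in the two groups $\langle r+2\rangle^{3t}$ of $Y_j$. Suppose one is hosted in the second group. Then every secure token of $P_j$ is hosted in that group, in $Q_j$, or in $W'$. This gives $\mu(P_j,Q_j)<t+3t+t$, a contradiction. So all these hosts lie in the first group. There are more than $3t-g^j$ of them, so the earliest is among the first $g^j$ tokens of that group.

The group $[r+1]^{3t}$ also has more than $3t-g^j$ secure tokens. None is hosted in $\langle r\rangle^{3t}$, whose rank is too small. Its last host is therefore among the last $g^j$ tokens of $\langle r+1\rangle^{3t}$, or later.

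By monotonicity, the path cells in the rows of $X_{j-1}$ lie in the columns of $Y_{j-1}$ and of the $g^j$ tokens on either side of it. These tokens have weight $H_j$. The induction hypothesis gives at least $B$ mismatches, a contradiction. ∎

### 4.3 Combining blocks

Take left blocks $X^1,\ldots,X^p$ and right blocks $Y^1,\ldots,Y^{p'}$, where $p\le p'\le21p/20$. Put $t=g^{L+1}$ and $Z=[s+3L+3]^{2t}$. Give $Z$ and $\overline Z$ weight $H_{L+1}$, and define

$$
X=Z\,X^1Z\cdots X^pZ,\qquad Y=\overline Z\,Y^1\overline Z\cdots Y^{p'}\overline Z .
$$

Both words have length $O(pKgB)$.

**Proposition 4.6.**

1. *If every encoded left assignment and every encoded right assignment form a false pair, then $\operatorname{dist}(X,Y)\ge pB/10$.*
2. *For every strictly increasing map $\phi:[p]\to[p']$,*

$$
\operatorname{dist}(X,Y)\le\sum_{I=1}^p\operatorname{dist}(X^I,Y^{\phi(I)})+O\bigl(Kg\rho\,(p'-p)\bigr).
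$$

*Proof.* Part (2) follows from Lemma 3.1. The words $Z$ and $\overline Z$ have distance zero, and each skipped word $\overline ZY^J$ consists of light tokens and has $O(Kg\rho)$ runs.

For (1), suppose a path has fewer than $pB/10$ mismatches. All weights are at least $B/t$, so fewer than $pt/10$ tokens in the copies of $Z$ are insecure. By rank, the secure ones are hosted in copies of $\overline Z$. Call a token of these copies *free* if it hosts no token of a copy of $Z$. The number of free tokens is below

$$
2t(p'-p)+pt/10\le pt/5 .
$$

Fewer than $p/20$ copies of $Z$ lack a secure token. Hence more than $9p/10$ left blocks have a secure token in both neighboring copies. For such a block, take the nearest such token on each side. Its *range* is the part of $Y$ from the first host to the second, inclusive. The path cells in the rows of the block lie in the columns of its range.

All $\overline Z$-tokens in the interior of a range are free, and the interiors of different ranges are disjoint. So more than $7p/10$ blocks have a range with at most $t+1$ tokens from copies of $\overline Z$. Since $t+1<2t$, such a range contains at most one right block.

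If it contains one, Lemmas 4.3(1) and 4.5 give $B$ mismatches in the rows of the left block. If it contains none, it hosts at most $t+1$ tokens. The left block has at least $6t$ heavy tokens, so at least $t$ are insecure, and again there are $B$ mismatches. The total exceeds $7pB/10$, a contradiction. ∎

### 4.4 Density amplification

We use the extractors of Raz, Reingold and Vadhan [RRV02]. For $1\le\nu'\le\nu$, they give a polynomial-time map $E(z,\omega)\in\{0,1\}^{\nu'}$, where $z\in\{0,1\}^\nu$ and the seed $\omega$ has $O(\log^3\nu)$ bits. If $z$ has min-entropy at least $\nu'$ and $\omega$ is uniform, then $E(z,\omega)$ is within statistical distance $1/20$ of uniform.

**Lemma 4.7.** *There is a function $D=D(M)=M^{o(1)}$ with the following property. For $M\ge n\ge2$, one can deterministically compute sets $S_1,\ldots,S_M\subseteq[n]$ of size at most $D$, in time $M^{2+o(1)}/n$, such that:*

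1. *every $R\subseteq[n]$ with $|R|\ge n/4$ is disjoint from at most $2n$ of the sets;*
2. *among any $n$ consecutive sets, at most $D$ contain a given element.*

*Proof.* Choose $2^\nu\in[2M,4M)$ and $2^{\nu'}\in[n,2n)$. Let $D_0=M^{o(1)}$ bound the number of seeds. For each $z$, form the set of outputs $E(z,\omega)$ reduced modulo $n$, identifying the residues with $[n]$. Call an element overloaded if it lies in more than $8\cdot2^\nu D_0/n$ of these sets. At most $n/8$ elements are overloaded. Delete them from every set.

A set $R$ as in (1) has at least $n/8$ elements that are not overloaded. Their preimage in $\{0,1\}^{\nu'}$ has density above $1/16$. If $2^{\nu'}$ of our sets missed $R$, the uniform distribution on their indices would contradict the extractor guarantee. So fewer than $2n$ sets miss $R$, and this remains true for any subfamily.

Each set now meets at most $8\cdot2^\nu D_0^2/n$ sets. Repeatedly output a maximal pairwise disjoint batch of the remaining sets, stopping after $M$ sets. Until then at least $2^{\nu-1}$ sets remain, so every complete batch has at least $n/(16D_0^2)$ members. Any $n$ consecutive sets thus meet at most $16D_0^2+2$ batches. This proves (2) with $D=18D_0^2$. There are $O(D_0^2M/n)$ batches, and each is found by one greedy scan in $O(MD_0)$ time. ∎

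**Proposition 4.8.** *Fix an integer $L\ge1$ and a rational $\gamma>0$ with $L\gamma<1/3$. Let*

$$
g=\lceil p^\gamma\rceil,\qquad\rho=g^L,\qquad N=pg^2\rho^2 .
$$

*For large $p$, an instance of Gap Formula Pair with at most $p^{\gamma/5}$ leaves can be converted into $\rho$ pairs of strings of length $N$ over $\Sigma$, deterministically in time $\rho Np^{o(1)}$, such that:*

1. *if no pair satisfies $F$, every distance is at least $p\rho^2/10$;*
2. *if at least half of the pairs satisfy $F$, some distance is at most $pg^3$.*

*Proof.* **Construction.** Put $m=\lceil p/\rho\rceil$, $p'=p+2m$ and $M=2p\ell_L$. For large $p$ we have $p'\le21p/20$. Partition the left list into $\rho$ parts of size $m-1$ or $m$. We build one pair of strings for each part.

Apply Lemma 4.7 to obtain subsets $S_1,\ldots,S_M$ of the part and subsets $T_1,\ldots,T_M$ of the right list. Extend each set arbitrarily to a $D$-tuple of entries from the same part or list. Let $F^*$ be the OR of $F$ over all $D^2$ pairs formed from two tuples. It has $s\le D^2p^{\gamma/5}$ leaves, so

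$$
KsD=O_L(s^4D)\le p^{4\gamma/5+o(1)}=o(g).\tag{1}
$$

Build $p$ left blocks and $p'$ right blocks for $F^*$. For each level $j$, distribute a prefix of $S_1,S_2,\ldots$ over the left blocks in order, giving $\ell_j$ consecutive sets to each option $P_j$. Distribute $T_1,T_2,\ldots$ over the right blocks in the same way, giving $3\ell_j/2$ to each option $Q_j$. Form $X,Y$ as in Section 4.3. By (1), we can pad $\mathtt cX$ and $\mathtt cY$ to length $N$ with copies of $\mathtt c$.

Only three universe sizes occur in Lemma 4.7, so its lists take $M^{2+o(1)}/m=\rho Np^{o(1)}$ time in total. Writing the strings fits the same bound. Part (1) of the proposition follows from Proposition 4.6(1).

**Live blocks.** For part (2), fix a part on which at least half of the pairs are true. For a right entry $v$, let $R_v$ be the set of its true partners in this part. Call $v$ *good* if $R_v$ contains at least a quarter of the part. By averaging, at least a third of the right entries are good.

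Call $T_{i'}$ *live* if it contains a good entry. By Lemma 4.7(1), at most $2p$ of these sets are not live. Call a right block *$j$-live* if at most $\ell_j/4$ of its level-$j$ sets are not live. The number of right blocks that are not $j$-live is at most

$$
8p/\ell_j\le p/g^{j+1}.\tag{2}
$$

In particular, all but at most $m$ right blocks are $L$-live.

**Counting false comparisons.** Let $\mathcal B$ be the set of pairs $(I,J)$ such that $I\in[p]$, $I<J\le I+2m$, and $Y^J$ is $L$-live. Let $f_j(I,J)$ count the pairs that are false for $F^*$ and consist of a level-$j$ set of $X^I$ and a live level-$j$ set of $Y^J$. We claim that

$$
\sum_{(I,J)\in\mathcal B}f_j(I,J)=O(gDmp).\tag{3}
$$

Given such a false pair $(S_i,T_{i'})$, choose a good $v\in T_{i'}$. Then $S_i\cap R_v=\varnothing$. There are at most $p$ choices of $v$, and by Lemma 4.7(1) at most $2m$ choices of $i$ for each. Once $i$ is fixed, so is $I$, and $i'$ lies in an interval of $3m\ell_j=O(gp)$ indices. By Lemma 4.7(2), only $O(gD)$ sets in this interval contain $v$. This proves (3).

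Write $\mu_j(I,J)$ for the deficiency of option $j$ between $X^I$ and $Y^J$. If $Y^J$ is $j$-live, Lemma 4.3(2) gives $\mu_j(I,J)\le sf_j(I,J)/g^{j+1}$. Each $J$ occurs in at most $2m$ pairs of $\mathcal B$, and deficiencies are integers. Hence (2) and (3) give

$$
\bigl|\{(I,J)\in\mathcal B:\mu_j(I,J)>0\}\bigr|=O\!\left(\frac{sDmp}{g^j}\right),
\qquad
\sum_{(I,J)\in\mathcal B}\mu_L(I,J)=O\!\left(\frac{sDmp}{\rho}\right).\tag{4}
$$

**Choosing options and a shift.** Apply Lemma 4.4 with the least $j<L$ for which $\mu_j(I,J)=0$, or with $j=L$ if there is none. Since $H_L=\rho$, we obtain

$$
\operatorname{dist}(X^I,Y^J)\le Kg+\sum_{j<L}Kg^{j+2}\,\mathbf 1\{\mu_j(I,J)>0\}+K\rho\,\mu_L(I,J).
$$

By (4), the sum of these distances over $\mathcal B$ is $O_L(KsDg^2mp)$.

For $\sigma\in[m]$, let $\phi_\sigma(I)$ be the index of the $(I+\sigma)$-th $L$-live right block. Then $(I,\phi_\sigma(I))\in\mathcal B$, and no pair occurs for two values of $\sigma$. So for some $\sigma$ the block distances sum to $O_L(KsDg^2p)$. The skipped blocks add $O(Kg\rho m)=O(Kgp)$ in Proposition 4.6(2). By (1), the total is at most $pg^3$ for large $p$. ∎

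### 4.5 Fine-grained consequences

*Proof of Theorem 4.1.* Since $\kappa<2/5$, there is a rational $\lambda\in(0,1/3)$ with

$$
\frac{\kappa\delta}{2}<\frac{\lambda}{1+2\lambda}<\frac{\delta}{5}.
$$

These two inequalities are the case $\gamma=0$ of

$$
\kappa\delta(1+2\lambda+2\gamma)<2\lambda-3\gamma,\qquad
\lambda+(2-\delta)(1+2\lambda+2\gamma)<2 .
$$

Choose $L$ so large that both still hold for $\gamma=\lambda/L$, and put $\alpha=\gamma/5$.

Apply Proposition 4.8, so that $\rho=\Theta(p^\lambda)$ and $N=\Theta(p^{1+2\lambda+2\gamma})$. Approximate all $\rho$ distances, and accept if some estimate is below $p\rho^2/10$. The first inequality gives $N^{\kappa\delta}pg^3<p\rho^2/10$ for large $p$, so the answer is correct. The total time is $O(\rho N^{2-\delta})$. By the second inequality, this is $O(p^{2-\varepsilon})$ for some $\varepsilon>0$. ∎

*Proof of Theorem 1.1.* Suppose the algorithm exists, and take $\alpha,\varepsilon$ from Theorem 4.1. On matrices with $\lceil p^{\alpha/2}\rceil$ rows and $\lceil c_0\log p\rceil$ columns, being a good pair is expressed by a formula with two leaves per matrix position. For every fixed $c_0$ and large $p$, it has at most $p^\alpha$ leaves. So GBD is solved in $O(p^{2-\varepsilon})$ time with $\varepsilon$ independent of $c_0$, contradicting Hypothesis 2.1. ∎

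**Remark 4.9.** A fan-in-two circuit of depth $o(n)$ on $n$ variables unfolds into a formula with $2^{o(n)}$ leaves. Split its variables into two halves. Under the premise of Theorem 4.1, we can then distinguish unsatisfiable circuits from circuits accepting at least half of their inputs in $2^{(1-\Omega(1))n}$ time. Wang [Wan26] derives lower bounds for $\mathsf E^{\mathsf{NP}}$ against polynomial-size circuits of sublinear depth from exactly this algorithm, using a criterion of Ben-Sasson and Viola [BV14]. That consequence therefore extends from $\kappa<1/6$ to $\kappa<2/5$.

## 5 A faster approximation algorithm

### 5.1 Counting tiles

Let $X,Y$ be the input strings, and put $\Delta=\operatorname{DTW}(X,Y)$ and $k=\lceil N/q\rceil$. Cut each string into at most $k$ chunks of length at most $q$. Collapse each chunk separately to obtain strings $X^*,Y^*$, which inherit the division into chunks.

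A *tile* is the product of a chunk on one side and a chunk on the other. A path *pays* for a tile if it has a mismatch there. The *band* consists of the cells $(i,j)$ of $X^*,Y^*$ with $|i-j|\le4k$. A path on $X^*,Y^*$ is *legal* if its first and last cells in every visited tile lie in the band. Let $\Psi$ be the least number of tiles paid for by a legal path, or $\infty$ if there is no legal path.

**Lemma 5.1.** *We have $\Delta\le2q\Psi$. If $\Delta\le k$, then $\Psi\le\Delta$.*

*Proof.* Lift a path on $X^*,Y^*$ to $X,Y$. A repeated cell stays in its tile and compares the same symbols, so the lifted path pays for the same tiles. It has at most $2q-1$ cells in each. This proves the first claim.

For the second, project an optimal path to $X^*,Y^*$. It has at most $\Delta$ mismatches, so it pays for at most $\Delta$ tiles. Adjacent symbols within a collapsed chunk differ. Hence every nondiagonal step either crosses a chunk boundary or has a mismatch at one of its ends. There are at most $2k+2\Delta\le4k$ such steps, so the whole path lies in the band. ∎

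### 5.2 The dynamic program

**Lemma 5.2.** *The value $\Psi$ can be computed deterministically in $O(N+k^2)$ time.*

*Proof.* Preprocess $X^*,Y^*$ in $O(N)$ time so that equality of two substrings can be tested in constant time. A suffix tree with lowest common ancestor queries suffices [Far97, HT84].

An *entry* of a tile is a band cell in its first row or column. An *exit* is a band cell in its last row or column. There are $O(k)$ such rows and columns in the grid, each with $O(k)$ band cells. So there are $O(k^2)$ entries and exits in total, and at most $k^2$ tiles.

For an entry $e$, let $\operatorname{in}(e)$ be the least number of earlier tiles paid for by a legal partial path that enters the tile at $e$. For an exit $z$, let $\operatorname{out}(z)$ be the least number of tiles paid for by a legal partial path ending at $z$. We have $\operatorname{in}(1,1)=0$. For any other entry, $\operatorname{in}(e)$ is the minimum of $\operatorname{out}$ over its at most three predecessors that lie in the band and outside the tile.

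Inside a tile, a path without mismatches takes only diagonal steps. Let $e(z)$ be the first cell of the tile on the diagonal through $z$; it is an entry. Then $\operatorname{out}(z)$ is the smaller of

- $1+\min\operatorname{in}(e)$, over the entries $e$ of the tile that are coordinatewise at most $z$;
- $\operatorname{in}(e(z))$, provided the diagonal from $e(z)$ to $z$ has no mismatch.

The first value is read from prefix minima along the first row and the first column of the tile. The second needs one substring test. Processing the tiles in row-major order thus takes constant time per tile, entry and exit. Finally, $\Psi$ is the value of $\operatorname{out}$ at the last corner, or $\infty$ if that corner is outside the band. ∎

*Proof of Theorem 1.2.* Return $\min\{N,2q\Psi\}$. Some warping path has at most $N$ cells, so by Lemma 5.1 the answer is at least $\Delta$. If $\Delta\le k$, the answer is at most $2q\Delta$ by the same lemma. If $\Delta>k$, it is at most $N\le qk<q\Delta$. Lemma 5.2 gives the running time. ∎

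## 6 Hardness from games

### 6.1 Encoding the rounds

Fix a $d$-round Gap Game whose formula has $s$ leaves. For $0\le e\le d$ and prefixes $\xi,\zeta\in\mathbb Z_k^{d-e}$, define a *loss* $\Lambda(\xi,\zeta)$. For $e=0$ it is $1-F(u_\xi,v_\zeta)$. For $e\ge1$, with juxtaposition denoting extension of a prefix, put

$$
\Lambda(\xi,\zeta)=\min_{\sigma\in\mathbb Z_k}\sum_{i\in\mathbb Z_k}\Lambda\bigl(\xi i,\ \zeta(i+\sigma)\bigr).
$$

Thus $\Lambda(\xi,\zeta)\le k^e$. At the empty prefixes, the loss is $p$ times one minus the value of the game.

We define words $X_\xi,Y_\zeta$, all of one weight $H$. For $e=0$, use Lemma 4.2. For $e\ge1$, put $r=s+2e$, which exceeds all ranks used so far. The *wrapper* of a word $U$ is

$$
\widehat U=[r]^{k^e}\,U\,[r+1]^{k^e},
$$

and its two heavy groups are its *guards*. Set

$$
Y_\zeta=\bigl(\widehat Y_{\zeta0}\cdots\widehat Y_{\zeta(k-1)}\bigr)^2,\qquad
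X_\xi=\langle r+1\rangle^{n_e}\;\widehat X_{\xi0}\cdots\widehat X_{\xi(k-1)}\;\langle r+1\rangle^{n_e}.
$$

Here $n_e$ is the number of tokens of $\overline{Y_\zeta}$, which does not depend on the data. We call the two light groups the *padding*. By induction, both words have $O_d(k^e(s^2+k))$ tokens.

**Lemma 6.1.** *We have $\mu(X_\xi,Y_\zeta)\ge\Lambda(\xi,\zeta)$. If the loss is zero, so is the deficiency.*

*Proof.* The case $e=0$ is Lemma 4.2. Let $e\ge1$, and number the wrappers on each side from zero.

Suppose the loss is zero, attained by $\sigma\in\{0,\ldots,k-1\}$. Match left wrapper $i$ to right wrapper $i+\sigma$, using the induction hypothesis inside. Match the remaining right tokens to the padding. No heavy token is unmatched.

For the lower bound, it suffices to consider a matching with fewer than $k^e$ unmatched heavy tokens. Every guard then has a matched token. The partner of a left guard token is a right guard token of the same rank. The partner of a right guard token is a left guard token or a padding token.

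Take two consecutive matched left guard tokens. No entire right guard lies strictly between their partners, since none of its tokens could be matched. So the partners lie in the same right guard or in adjacent ones. The ranks of guards alternate on both sides. Hence the partner moves to the next guard exactly when the left token does.

It follows that there is one $\sigma$ such that, for every $i$, the guards of left wrapper $i$ are matched into the corresponding guards of right wrapper $i+\sigma$. Tokens inside these two wrappers have rank below $r$, so they cannot be matched to guard tokens. They can therefore be matched only to each other. The number of unmatched heavy tokens is at least $\sum_i\mu(X_{\xi i},Y_{\zeta(i+\sigma)})$, and the induction hypothesis completes the proof. ∎

### 6.2 Fine-grained consequences

*Proof of Theorem 1.3.* Suppose the algorithm exists. Since $\kappa<1/2$, there is a rational $\lambda>0$ with

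$$
\kappa\delta<\frac{\lambda}{1+\lambda}<\frac\delta2 .
$$

Choose a rational $\alpha>0$ and then $\varepsilon>0$ so small that

$$
\kappa\delta(1+\lambda+3\alpha)<\lambda-3\alpha,\qquad
(2-\delta)(1+\lambda+3\alpha)\le2-\varepsilon .
$$

Fix any $d\ge1/\alpha$, and consider a game with $s\le p^\alpha$. Then also $k\le p^\alpha$. Build the words for the empty prefixes with $H=\lceil p^\lambda\rceil$. They have $O_d(p^{1+3\alpha})$ runs, each of length at most $H$. We can write them and pad them to a common length $N=\Theta_d(p^{1+\lambda+3\alpha})$ in $O(N)$ time.

If the value is $1$, Lemmas 6.1 and 3.1 give distance $O_d(p^{1+3\alpha})$. If the value is at most $1/2$, Lemma 6.1 and Corollary 3.3 give distance at least $Hp/8$. By the first inequality, an $N^{\kappa\delta}$-approximation separates these cases for large $p$. By the second, it takes $O(p^{2-\varepsilon})$ time. The constants $\alpha,\varepsilon$ work for every $d\ge1/\alpha$, contradicting Hypothesis 2.2. ∎

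**Remark 6.2.** Hypothesis 2.2 holds for algorithms that see $F$ only through queries for the values $F(u_\xi,v_\zeta)$. These values correspond bijectively to the leaves of the game tree.

We claim that, in a subgame with $e$ rounds left, an adversary can keep both value $1$ and value at most $e/(2d)$ possible until at least the $(k^2/(2d))^e$-th query. At that point it can settle the subgame either way. This is clear for $e=0$.

At an Arthur node, the adversary settles the first $\lfloor k/(2d)\rfloor$ children that reach their decision point to value $1$. When the next child reaches its decision point, the adversary settles it and all remaining children in the same direction. The low outcome adds at most $1/(2d)$ to the value. At a Merlin node, it settles every child to the low value until only one remains undecided. Thus a deterministic algorithm needs at least $p^2/(2d)^d$ queries.

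## AI assistance

This paper was written by Claude, an AI model developed by Anthropic. The proofs have not been independently refereed or machine-checked.

## References

- **[AB17]** A. Abboud and A. Backurs. Towards hardness of approximation for polynomial time problems. ITCS 2017.
- **[ABr18]** A. Abboud and K. Bringmann. Tighter connections between Formula-SAT and shaving logs. ICALP 2018.
- **[AR18]** A. Abboud and A. Rubinstein. Fast and deterministic constant factor approximation algorithms for LCS imply new circuit lower bounds. ITCS 2018.
- **[BGK26]** I. Boneh, S. Golan, and T. Kociumaka. Dynamic time warping in the low-distance regime. FOCS 2026. arXiv:2609.40249.
- **[BV14]** E. Ben-Sasson and E. Viola. Short PCPs with projection queries. ICALP 2014.
- **[CGLRR19]** L. Chen, S. Goldwasser, K. Lyu, G. N. Rothblum, and A. Rubinstein. Fine-grained complexity meets IP = PSPACE. SODA 2019.
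- **[Chu26]** N. Chukhin. Exhaustive search is hard to beat in constant depth for hyperclique and orthogonal vectors. arXiv:2611.06231, 2026.
- **[CR18]** T. M. Chan and Z. Rahmati. An improved approximation algorithm for the discrete Fréchet distance. Information Processing Letters 138, 2018.
- **[Far97]** M. Farach. Optimal suffix tree construction with large alphabets. FOCS 1997.
- **[GW14]** O. Goldreich and A. Wigderson. On derandomizing algorithms that err extremely rarely. STOC 2014.
- **[HT84]** D. Harel and R. E. Tarjan. Fast algorithms for finding nearest common ancestors. SIAM Journal on Computing 13(2), 1984.
- **[Kus19]** W. Kuszmaul. Dynamic time warping in strongly subquadratic time: Algorithms for the low-distance regime and approximate evaluation. ICALP 2019.
- **[Loh26]** M. Lohrey. Compressed subsequence checking is PSPACE-complete. arXiv:2609.14490, 2026.
- **[LV88]** G. M. Landau and U. Vishkin. Fast string matching with $k$ differences. Journal of Computer and System Sciences 37(1), 1988.
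- **[MR26]** X. Mao and A. Rubinstein. Approximation schemes for edit distance and LCS in quasi-strongly subquadratic time. STOC 2026. arXiv:2603.29702.
- **[RRV02]** R. Raz, O. Reingold, and S. Vadhan. Extracting all the randomness and reducing the error in Trevisan's extractors. Journal of Computer and System Sciences 65(1), 2002.
- **[Sip88]** M. Sipser. Expanders, randomness, or time versus space. Journal of Computer and System Sciences 36(3), 1988.
- **[Wan26]** J. Wang. Fine-grained hardness of approximating dynamic time warping. arXiv:2610.09233, 2026.
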